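\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CC{\mathcal C}
\def\ZZ{\mathcal Z}
\def\II{\mathcal I}
\def\WW{\mathcal W}
\def\MM{\mathcal M}
\def\sE{\mathsf E}
\def\sF{\mathsf F}
\def\sK{\mathsf K}
\def\sH{\mathsf H}
\def\fsl{\mathfrak{sl}}
\def\ADO{\mathrm{ADO}}
\def\id{\mathrm{id}}
\def\End{\mathrm{End}}
\def\qdim{\mathrm{qdim}}
\def\qtr{\mathrm{qtr}}
\def\ot{\otimes}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The ADO invariants do not detect the unknot}
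\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum $\fsl_2$ at a root of unity gives knot polynomials $\ADO_r$, $r\geq 2$,
the first of which is the Alexander polynomial. We prove that no finite
collection of them detects the unknot: for every $n$, infinitely many knots of
genus one satisfy $\ADO_r=1$ for all $r\leq n$. The knots can be chosen so that
all their colored Jones polynomials are congruent to $1$ modulo
$(1-t)\cdots(1-t^n)$. The construction iterates twisted Whitehead doubling, with
twisting numbers read off from a polynomial that annihilates the doubling
operator. We give explicit examples for $r=3$ and for every even $r$.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Motivation}

One of the first things to ask about a knot polynomial is whether it recognizes
the unknot. The Alexander polynomial does not, since it equals $1$ on untwisted
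Whitehead doubles. For the Jones polynomial this is a famous problem, with
counterexamples to its analogues for links~\cite{EKT} and modulo powers
of~$2$~\cite{EF}.

This paper concerns the polynomials $\ADO_r(K)\in\C[x^{\pm1}]$ of
Akutsu--Deguchi--Ohtsuki~\cite{ADO}, normalized to be $1$ on the unknot. They
come from a one-parameter family of modules $V_a$ of quantum $\fsl_2$ at
$q=e^{\pi i/r}$, where $x=q^{2a}$. For $r=2$ one gets the Alexander polynomial.
For $r\geq3$ they see more. They bound the genus~\cite{LNV}, their top
coefficients are determined by the Hopf invariant for fibered
knots~\cite{LNV2}, and they underlie the non-semisimple invariants of
3-manifolds~\cite{CGP1}.

\begin{question}
\label{que.1}
Does $\ADO_r$ detect the unknot for some $r\geq3$? Do finitely many of these
polynomials detect it together?
\end{question}

To our knowledge, no nontrivial knot with $\ADO_r=1$ was known for any
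$r\geq3$. The two standard constructions fail. An untwisted double need not
work: that of the trefoil has $\ADO_3\neq1$ (Section~\ref{sub.three}). Adding
many full twists, which leaves the semisimple invariants at a root of unity
unchanged~\cite{Lackenby}, does not work either, because in the non-semisimple
theory a twist has infinite order~\cite{BCGP}.

Our starting point is the proof of the genus bounds of Garoufalidis and L\'opez
Neumann for Lie superalgebras~\cite{GLN}, which builds on~\cite{LNV} and on
Habiro's bottom tangles~\cite{Habiro1}. There, a Seifert surface is drawn as a
disk with bands, and the two edges of a band are fused into a single strand
colored by $X=V\ot V^*$. The weights of $X$ do not involve the continuous
parameter. All the knotting of the bands is therefore recorded by a
parameter-free universal invariant, whose action on $X$ is subject to a bound
that does not depend on the knot. In~\cite{GLN} this controls a degree. We use
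it to reduce the equation $\ADO_r=1$ to finitely many linear equations, in as
many unknowns as we like.

\subsection{Our results}

The answer to Question~\ref{que.1} is negative.

\begin{theorem}
\label{thm.1}
For every $n\geq2$ there are infinitely many knots $K$ of genus one with
\be
\ADO_r(K)=1 \qquad (2\leq r\leq n)\,.
\ee
\end{theorem}

In fact our knots are invisible to every color. Let $\CC_r$ be the category of
weight modules of the unrolled quantum group of $\fsl_2$ at $e^{\pi i/r}$. For
$M\in\CC_r$, let $Z_K(M)\in\End(M)$ be the invariant of the $0$-framed knot $K$
cut open at a point.

\begin{theorem}
\label{thm.2}
The knots of Theorem~\ref{thm.1} can be chosen so that $Z_K(M)=\id_M$ for all
$M\in\CC_r$ and all $2\leq r\leq n$.
\end{theorem}

The construction also extends to any finite order around the roots of unity.
Let $J_{K,m}(t)\in\Z[t^{\pm1}]$ be the Jones polynomial colored by the
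$m$-dimensional representation, normalized to be $1$ on the unknot.

\begin{theorem}
\label{thm.3}
The knots of Theorem~\ref{thm.2} can be chosen so that, for every $m\geq1$,
\be
\label{Jcong}
J_{K,m}(t)\equiv1 \mod (1-t)(1-t^2)\cdots(1-t^n)\,.
\ee
In particular, the Kashaev invariants $J_{K,m}(e^{2\pi i/m})$ equal $1$ for all
$m\leq n$.
\end{theorem}

For the factor $(1-t)^n$ alone, this follows from the existence of nontrivial
knots with trivial Vassiliev invariants up to a given
order~\cite{Ohyama,Lin}. The twisting argument of~\cite{Lackenby} treats the
value at a root of unity of order $r$ when $r\nmid m$. It does not reach the
colors divisible by $r$, such as Kashaev's.

\begin{corollary}
\label{cor.1}
Fix $n\geq2$ and $g\geq1$. The following exist, each one working for all
$2\leq r\leq n$ at once.
\begin{enumerate}
\item A knot of genus $g$ with $\ADO_r=1$.
\item A non-split two-component link whose multivariable ADO invariants vanish.
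\item A closed 3-manifold $Y$ with $H_1(Y)=\Z$ and Thurston norm $2g-2$ on a
generator of $H^1(Y)$, which is irreducible and has the same invariants
$N_r(Y,\omega)$ of~\cite{CGP1} as $S^2\times S^1$. Here $4\nmid r$, and $\omega$
is any non-integral class in $H^1(Y;\C/2\Z)$.
\end{enumerate}
\end{corollary}

The knots are explicit. For even $r$, one is the untwisted double of the
connected sum of the twist knots with $r$ and $-r$ full twists. For $r=3$, one
is obtained from the unknot by five successive doublings, with
\be
\label{five}
3,\quad 18,\quad -18,\quad -216,\quad 324
\ee
full twists in this order; see Section~\ref{sec.examples}.
\medskip

The proof has four steps. The first is the idea of~\cite{GLN,LNV} recalled
above.

\noindent
$\bullet$ The bands of a genus one Seifert surface carry modules with even
weights. On these, the invariants of all knots lie in one finite-dimensional
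$\Q$-vector space $\ZZ$.

\noindent
$\bullet$ Whitehead doubling acts on $\ZZ$ by a linear operator $\WW$, as
satellite operations do in the semisimple theory~\cite{MS}. Adding $r$ twists
multiplies by $1+\nu$, where $\nu^2=0$.

\noindent
$\bullet$ Twists inserted at different levels of an iterated double do not
interact. The invariant is thus an affine function of all the twisting numbers
\emph{jointly} (Proposition~\ref{prop.linear}).

\noindent
$\bullet$ Taking the twisting numbers proportional to the coefficients of a
polynomial that annihilates $\WW$ makes the invariant trivial.

\subsection{Further directions}

Our knots depend on $n$. The theorems say nothing about the full sequence
$(\ADO_r)_{r\geq2}$, which is equivalent to the colored Jones
function~\cite{Willetts}, nor about the Jones polynomial at generic $t$. The
examples are satellites, and we do not know a hyperbolic one. Finally,
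Lemma~\ref{lem.ideal}(2) uses the structure of the projective modules of
$\fsl_2$. We do not settle Question~\ref{que.1} for Lie algebras of higher rank,
or for Lie superalgebras.

\section{The unrolled quantum group}
\label{sec.qg}

This section collects known facts, for which we follow~\cite{CGP2}. Fix
$r\geq2$, and write $q^b=e^{\pi ib/r}$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$.

\subsection{Weight modules and the braiding}

The unrolled quantum group has generators $\sE,\sF,\sK^{\pm1},\sH$, with $\sH$
and $\sK$ commuting, and relations
\begin{gather*}
\sK\sE=q^2\sE\sK,\qquad \sK\sF=q^{-2}\sF\sK,\qquad
[\sE,\sF]=\frac{\sK-\sK^{-1}}{q-q^{-1}},\\
[\sH,\sE]=2\sE,\qquad [\sH,\sF]=-2\sF,\qquad \sE^r=\sF^r=0\,.
\end{gather*}
It is a Hopf algebra with $\sH$ primitive, $\sK$ group-like,
$\Delta(\sE)=\sE\ot\sK+1\ot\sE$ and $\Delta(\sF)=\sF\ot1+\sK^{-1}\ot\sF$.

Let $\CC=\CC_r$ be the category of finite-dimensional modules on which $\sH$ is
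diagonalizable and $\sK=q^{\sH}$. The eigenvalues of $\sH$ are the weights. This
is a ribbon category, with pivot $\sK^{1-r}$ and $R$-matrix
\be
\label{Rmat}
R=q^{\sH\ot\sH/2}\sum_{j=0}^{r-1}
\frac{q^{j(j-1)/2}(q-q^{-1})^j}{[j]!}\,\sE^j\ot\sF^j\,.
\ee
We write $\qtr(f)=\mathrm{tr}(\sK^{1-r}f)$ and $\qdim(M)=\qtr(\id_M)$. The twist
$\theta$ acts on a simple module of highest weight $\lambda$ by
\be
\label{twist}
q^{\lambda(\lambda+2-2r)/2}\,.
\ee

Call a module \emph{homogeneous} if its weights are congruent modulo $2\Z$.
Every module is a direct sum of homogeneous ones. Let $\CC^0$ be the full
subcategory of modules with weights in $2\Z$. It is closed under tensor
products, duals and subquotients, and
\be
\label{Xeven}
M\ot M^*\in\CC^0 \qquad\text{for every homogeneous } M\,.
\ee

\subsection{Simple and projective modules}

Let $S_j$, for $0\leq j\leq r-1$, be the simple module of highest weight $j$ and
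dimension $j+1$. Let $\C_{kr}$, for $k\in\Z$, be the one-dimensional module of
weight $kr$.

\begin{proposition}(\cite[Sec.5--6]{CGP2})
\label{prop.cgp}
The category $\CC$ has enough projectives. Its simple modules with integer
weights are the $S=S_j\ot\C_{kr}$, and $\qdim(S)=\pm[j+1]$.
\begin{enumerate}
\item If $j=r-1$, then $\qdim(S)=0$ and $S$ is projective.
\item If $j<r-1$, then $\qdim(S)\neq0$, and the projective cover of $S$ has
endomorphism algebra $\C[y]/(y^2)$.
\end{enumerate}
\end{proposition}

Projective covers of simple modules are indecomposable, hence homogeneous. So
every object of $\CC^0$ is a quotient of a direct sum of projective covers of
simple objects of $\CC^0$.

\section{Knot polynomials}

Let $A$ be a framed, oriented knot, cut open to a $(1,1)$-tangle. Coloring it by
$M\in\CC$ and applying the Reshetikhin--Turaev functor~\cite{RT} gives
$Z_A(M)\in\End(M)$, which is natural in $M$. A knot with no specified framing
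has framing $0$. We write $U$ for the $0$-framed unknot, and $A[k]$ for $A$ with
its framing increased by $k$. Then
\be
\label{Zprops}
Z_U=1,\qquad Z_{A[k]}=\theta^kZ_A,\qquad Z_{A\#B}=Z_AZ_B\,.
\ee

For $a\in\C\setminus\Z$, the module $V_a$ of highest weight $a+r-1$ and
dimension $r$ is simple and has $\qdim(V_a)=0$. The ADO polynomial of a knot $K$
is defined by
\be
Z_K(V_a)=\ADO_r(K)(q^{2a})\,\id_{V_a}\,.
\ee
Thus Theorem~\ref{thm.2} implies Theorem~\ref{thm.1}. For links, one colors the
components by modules $V_{a_i}$, cuts one of them open, and multiplies the
resulting scalar by a nonzero modified dimension~\cite{CGP1}.

\section{Construction of the knots}

\subsection{Algebraic bound}

Restrict each $Z_A$ to $\CC^0$, and regard it as a natural endomorphism of the
identity functor of $\CC^0$. Let $\ZZ=\ZZ_r$ be the $\Q$-span of these elements,
over all framed knots $A$. By~\eqref{Zprops} it is a commutative $\Q$-algebra
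containing $\theta^{\pm1}$. The next statement takes the place of the algebraic
bound of~\cite{GLN}.

\begin{proposition}(Algebraic bound)
\label{prop.finite}
The space $\ZZ$ has finite dimension over $\Q$.
\end{proposition}

\begin{proof}
On $\CC^0$ we have $\sK^r=1$. So every object of $\CC^0$ is a module over the
$\Q(q)$-algebra $u$ generated by $\sE,\sF,\sK$, subject to the relations above
not involving $\sH$ and to $\sK^r=1$. This algebra is spanned by the monomials
$\sE^i\sF^j\sK^l$ with $0\leq i,j,l<r$, so $\dim_\Q u<\infty$.

On a tensor product of two objects of $\CC^0$,
$$
q^{\sH\ot\sH/2}=\frac1r\sum_{i,j=0}^{r-1}q^{-2ij}\,\sK^i\ot\sK^j\,,
$$
because both sides act by $q^{2bb'}$ on vectors of weights $(2b,2b')$. The sum
in~\eqref{Rmat} is $1$ plus a nilpotent element of $u\ot u$. Hence $R^{\pm1}$
act through fixed elements of $u\ot u$, and the pivot acts as $\sK\in u$.

Draw the open knot with all crossings pointing upward, place $R^{\pm1}$ at the
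crossings and the usual powers of the pivot at the extrema, and multiply these
elements along the strand. The result is an element of $u$ that acts as $Z_A(M)$
on every $M\in\CC^0$. Thus $\ZZ$ is contained in the image of $u$ under a
$\Q$-linear map.
\end{proof}

An element $z\in\ZZ$ acts on a simple module $S$ by a scalar $z(S)$. Define
$$
\II=\{z\in\ZZ \,:\, z(S)\,\qdim(S)=0 \text{ for all simple } S\in\CC^0\},
\qquad \nu=\theta^r-1\,.
$$

\begin{lemma}
\label{lem.ideal}
\begin{enumerate}
\item The element $\nu$ vanishes on all simple objects of $\CC^0$. In
particular, $\nu\in\II$.
\item We have $\nu z=0$ for every $z\in\II$. In particular,
$\theta^{rk}=1+k\nu$ for all $k\in\Z$.
\item If $z\in\II$, $X\in\CC^0$ and $f\in\End(X)$, then
$\qtr(z(X)\circ f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\lambda=2b$, the scalar~\eqref{twist} is $q^{2b(b+1-r)}$, an $r$-th
root of unity.

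(2) By naturality, it is enough to show that $\nu z$ vanishes on the projective
cover $P$ of each simple $S\in\CC^0$. If $\qdim(S)=0$, then $P=S$ by
Proposition~\ref{prop.cgp}, and $\nu(P)=0$ by (1). Otherwise $z(S)=\nu(S)=0$, so
$z(P)$ and $\nu(P)$ are not invertible. They are then multiples of $y$ in
$\End(P)=\C[y]/(y^2)$, and their product is zero. Taking $z=\nu$ gives
$\nu^2=0$, hence the formula for $\theta^{rk}$.

(3) The socle filtration of $X$ is preserved by the pivot and by all
endomorphisms of $X$. So the quantum trace is a sum over its layers, which are
semisimple. On an isotypic component $S\ot\C^d$ of a layer, $z$ acts by the
scalar $z(S)$, by naturality, and $f$ acts as $\id_S\ot f'$. This component
contributes $z(S)\,\qdim(S)\,\mathrm{tr}(f')=0$.
\end{proof}

\subsection{Seifert surface argument}

Let $\Sigma_0$ be a disk with two flat bands whose ends alternate and which
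cross once. This is the plumbing of two untwisted, unknotted annuli. Given
framed knots $A$ and $B$, tie $A$ into the first band and $B$ into the second,
following their framings. Let $G(A,B)$ be the boundary of the resulting surface,
with the framing induced by the surface, which is $0$. Put
$$
D(A)=G(A,U[1])\,.
$$
This is the Whitehead double of $A$, twisted according to the framing of $A$.
The knots $T_k=D(U[k])$ are the twist knots, and $T_1$ is a trefoil.

\begin{lemma}
\label{lem.genus}
If $A=U$ or $B=U$ as framed knots, then $G(A,B)$ is the unknot. Otherwise it has
genus one.
\end{lemma}

\begin{proof}
The surface is the plumbing of two annuli determined by $A$ and $B$. If one of
them is untwisted and unknotted, compressing along its core turns the surface
into a disk.

Otherwise neither annulus is bounded by the two-component unlink. So each has
maximal Euler characteristic among oriented surfaces without closed components
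and with the same boundary. By Gabai's theorem~\cite{Gabai1}, this property
passes to Murasugi sums, and in particular to plumbings.
\end{proof}

Let $M\in\CC$ be homogeneous, and put $X=M\ot M^*$. Cut $\partial\Sigma_0$ open
at a point on the disk and color it by $M$. The two edges of a band are
oppositely oriented, so together they form a strand colored by $X$. For
$f,g\in\End(X)$, insert a coupon $f$ in the first band and a coupon $g$ in the
second. The value of this ribbon graph is an element $\Phi_M(f,g)\in\End(M)$,
bilinear in $f$ and $g$.

A framed tangle colored by $M\ot M^*$ has the same invariant as its antiparallel
double colored by $M$. This gives the band formula
\be
\label{band}
Z_{G(A,B)}(M)=\Phi_M\big(Z_A(X),Z_B(X)\big)\,.
\ee
By~\eqref{Xeven}, the right-hand side involves $Z_A$ and $Z_B$ only on $\CC^0$,
whatever the weights of $M$ are. Together with Lemma~\ref{lem.genus}, it shows
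that
\be
\label{bandU}
\Phi_M\big(Z_A(X),\id_X\big)=\Phi_M\big(\id_X,Z_B(X)\big)=\id_M\,.
\ee

\begin{corollary}
\label{cor.transfer}
If $Z_A=1$ on $\CC^0$, then $Z_{G(A,B)}=1$ on all of $\CC$, for every $B$.
\end{corollary}

\begin{proof}
For homogeneous modules this is~\eqref{band} and~\eqref{bandU}. It extends to
direct sums by naturality.
\end{proof}

For $z\in\ZZ$ and $M\in\CC^0$, define
$$
\WW(z)(M)=\Phi_M\big(z(X),\theta(X)\big),\qquad X=M\ot M^*\,.
$$
This is linear in $z$, and~\eqref{band} says that
\be
\label{WD}
\WW(Z_A)=Z_{D(A)},\qquad \WW(1)=1\,.
\ee
Since the $Z_A$ span $\ZZ$, we obtain a $\Q$-linear operator
$\WW=\WW_r:\ZZ\to\ZZ$.

\begin{lemma}
\label{lem.WI}
We have $\WW(\II)\subset\II$.
\end{lemma}

\begin{proof}
Let $z\in\II$, let $S\in\CC^0$ be simple, and put $X=S\ot S^*$. The scalar
$\WW(z)(S)\,\qdim(S)$ is the value of the closure of the graph defining
$\Phi_S(z(X),\theta(X))$. Everything in this closed graph except the coupon
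$z(X)$ can be regarded as an endomorphism $f$ of $X$. The value is then
$\qtr(z(X)\circ f)$, which is zero by Lemma~\ref{lem.ideal}(3).
\end{proof}

\subsection{Iterated doubles}

Fix a positive multiple $N$ of $r$ and integers $k_1,\dots,k_d$. Define framed
knots
\be
\label{tower}
A_1=U[Nk_1],\qquad A_i=D(A_{i-1})[Nk_i]\quad(2\leq i\leq d)\,.
\ee
A priori, the invariant of $A_d$ is a polynomial of degree $d$ in the $k_i$. The
main point is that all its nonlinear terms vanish.

\begin{proposition}
\label{prop.linear}
Let $p(T)=\sum_{i=1}^dk_iT^{d-i}$. Then, in $\ZZ$,
\be
\label{linear}
Z_{A_d}=1+\frac Nr\,p(\WW)(\nu)\,.
\ee
\end{proposition}

\begin{proof}
Put $z_i=Z_{A_i}-1$ and $z_0=0$. We show by induction that
\be
\label{step}
z_i\in\II,\qquad z_i=\WW(z_{i-1})+\frac Nr\,k_i\nu\,.
\ee
Suppose that $z_{i-1}\in\II$. By~\eqref{Zprops}, \eqref{WD} and
Lemma~\ref{lem.ideal}(2),
$$
1+z_i=\theta^{Nk_i}\,\WW(1+z_{i-1})
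=\Big(1+\frac Nr\,k_i\nu\Big)\big(1+\WW(z_{i-1})\big)\,.
$$
This holds for $i=1$ as well. Now $\WW(z_{i-1})\in\II$ by Lemma~\ref{lem.WI}, so
its product with $\nu$ is zero by Lemma~\ref{lem.ideal}(2). This
proves~\eqref{step}, and summing the recursion gives~\eqref{linear}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm.1} and~\ref{thm.2}}
\label{sub.proof}

By Proposition~\ref{prop.finite}, each operator $\WW_r$ has a characteristic
polynomial in $\Q[T]$. Multiply these for $2\leq r\leq n$ and clear
denominators. We get
$$
p(T)=\sum_{i=1}^dk_iT^{d-i}\in\Z[T],\qquad k_1\neq0\,,
$$
with $p(\WW_r)=0$ for all $2\leq r\leq n$. Take $N=n!$ and form the framed
knots~\eqref{tower}. By Proposition~\ref{prop.linear}, $Z_{A_d}=1$ on $\CC_r^0$
for all these $r$. By Corollary~\ref{cor.transfer}, the knot $K=D(A_d)$
satisfies $Z_K=1$ on all of $\CC_r$.

Since $k_1\neq0$, the framed knot $A_1$ is not $U$. Applying
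Lemma~\ref{lem.genus} repeatedly, we see that $A_2,\dots,A_d$ and $K$ have genus
one.

The iterated untwisted doubles $D^j(K)$ have the same two properties, by
Corollary~\ref{cor.transfer} and Lemma~\ref{lem.genus}. They are pairwise
distinct, because doubling a nontrivial knot at least doubles its bridge
number~\cite{Schubert}. \qed

\subsection{Proof of Corollary~\ref{cor.1}}

Let $K$ be as in Theorem~\ref{thm.2}. For (1), take the connected sum $K'$ of
$g$ copies of $K$ and use~\eqref{Zprops}.

For (2), take the Bing double of $K$. It is non-split, because its exterior is
the union of two irreducible manifolds along an incompressible torus. It is
obtained from the unlink by tying $K$ into a bundle of strands, which together
are colored by some $M\in\CC_r$. As $Z_K(M)=\id_M$, it has the invariants of the
unlink. These vanish because $\qdim(V_a)=0$.

For (3), let $Y$ be the $0$-surgery on $K'$. It is irreducible with Thurston
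norm $2g-2$ by~\cite{Gabai2}. For non-integral $\omega$, the invariant
$N_r(Y,\omega)$ is by definition a linear combination of values of $\ADO_r(K')$,
with coefficients that do not depend on the knot~\cite{CGP1}. So it agrees with
the invariant of the $0$-surgery on the unknot. \qed

\section{The colored Jones polynomials}

We now prove Theorem~\ref{thm.3}. The idea is to tie knots into both bands,
which adds their orders of triviality. Doubling is used in a similar way for
Vassiliev invariants in~\cite{Lin}.

Fix $1\leq r\leq n$. Let $q=e^{\pi i/r}$ if $r\geq2$, and $q=1$ if $r=1$. We
work over $\C[[h]]$ with quantum parameter $v=qe^h$, and put $t=v^2$. Let $\MM$
be the collection of tensor products of Weyl modules of $U_v(\fsl_2)$ and their
duals. These are free $\C[[h]]$-modules, stable under the divided powers
$\sE^{(j)}=\sE^j/[j]_v!$ and $\sF^{(j)}=\sF^j/[j]_v!$. The pivot $\sK$ and the
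$R$-matrix
\be
\label{Rv}
v^{\sH\ot\sH/2}\sum_{j\geq0}v^{j(j-1)/2}(v-v^{-1})^j\,[j]_v!\;
\sE^{(j)}\ot\sF^{(j)}
\ee
act invertibly on them. So $Z_A(M)$ and $\Phi_M$ are defined over $\C[[h]]$ for
$M\in\MM$, and~\eqref{band} and~\eqref{bandU} hold. On the $m$-dimensional Weyl
module, a knot $K$ acts by $J_{K,m}(t)$.

Call a knot $K$ \emph{$k$-small} if $Z_K(M)\equiv\id_M\bmod h^k$ for all
$M\in\MM$ with even weights. Every framed knot is $0$-small.

\begin{lemma}
\label{lem.small}
\begin{enumerate}
\item The knot $K$ of Section~\ref{sub.proof} is $1$-small.
\item If $A$ is $k$-small and $B$ is $l$-small, then
$Z_{G(A,B)}(M)\equiv\id_M\bmod h^{k+l}$ for every $M\in\MM$, of either parity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $r=1$, the $R$-matrix and the pivot are $1$ modulo $h$, and there is
nothing to prove. Let $r\geq2$, and let $M\in\MM$ have even weights. Since
$[j]_v!\equiv0\bmod h$ for $j\geq r$, the elements $\sE^r$ and $\sF^r$ vanish on
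$M/hM$. So $M/hM\in\CC_r^0$. For the same reason~\eqref{Rv} reduces
to~\eqref{Rmat}. The two pivots agree, because $\sK^r=1$ on $M/hM$. Hence
$Z_K(M)$ reduces to $Z_K(M/hM)$, which is the identity.

(2) The module $X=M\ot M^*$ lies in $\MM$ and has even weights.
By~\eqref{band}, \eqref{bandU} and bilinearity,
$$
Z_{G(A,B)}(M)-\id_M=\Phi_M\big(Z_A(X)-\id_X,\;Z_B(X)-\id_X\big)\,.
$$
The two arguments are divisible by $h^k$ and $h^l$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
Put $K_1=K$ and $K_{j+1}=G(K_j,K)$. These knots have genus one by
Lemma~\ref{lem.genus}, and satisfy Theorem~\ref{thm.2} by
Corollary~\ref{cor.transfer}. By Lemma~\ref{lem.small} and induction, $K_n$ acts
as the identity modulo $h^n$ on every $M\in\MM$.

Thus $J_{K_n,m}(t)-1$ vanishes to order at least $n$ at $t=e^{2\pi i/r}$, for
every $1\leq r\leq n$. It has integer coefficients, so it is divisible by the
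$n$-th powers of the first $n$ cyclotomic polynomials. This
implies~\eqref{Jcong}. By Lemma~\ref{lem.small}(2) with $l=0$, the same holds
for the infinitely many knots $D^j(K_n)$.
\end{proof}

\section{Examples}
\label{sec.examples}

\subsection{Even \texorpdfstring{$r$}{r}}

If $r$ is even, the modules $S_{r-1}\ot\C_{kr}$ have odd weights. So all simple
objects of $\CC^0$ have nonzero quantum dimension, and the proof of
Lemma~\ref{lem.ideal}(2) shows that the product of any two elements of $\II$ is
zero. Put $w=\WW(\nu)\in\II$. Then $Z_{T_{\pm r}}=1\pm w$ on $\CC^0$, so
$$
Z_{T_r\#T_{-r}}=1-w^2=1\,.
$$
By Corollary~\ref{cor.transfer}, the untwisted double of $T_r\#T_{-r}$ has
$\ADO_r=1$.

\subsection{The case \texorpdfstring{$r=3$}{r=3}}
\label{sub.three}

Here we compute the doubling operator in coordinates. This is not used in the
proofs above. Habiro's expansion~\cite{Habiro2} reads
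$$
J_{K,m}(t)=\sum_{j\geq0}C_j(K)\,\sigma_j(t^m),\qquad
\sigma_j(x)=\prod_{i=1}^j(x+x^{-1}-t^i-t^{-i})\,,
$$
with $C_0=1$ and $C_j(K)\in\Z[t^{\pm1}]$. Let $\zeta=e^{2\pi i/3}$, and let
$c_j$ be the value of $C_j(K)$ at $t=\zeta$.

At $t=\zeta$ we have $\sigma_3=x^3-2+x^{-3}$. By~\cite{Willetts,BH},
$\ADO_3(K)=\Delta_K(x^3)\sum_jc_j\sigma_j(x)$ in the $\sigma_3$-adic completion,
where $\Delta_K$ is the Alexander polynomial. So
$\ADO_3(K)\equiv1+c_1\sigma_1+c_2\sigma_2$ modulo $\sigma_3$. If $K$ has genus
one, the exponents of $x$ in $\ADO_3(K)$ lie in $[-2,2]$ by~\cite{LNV}, and
therefore
\be
\label{ado3}
\ADO_3(K)=1+c_1\sigma_1(x)+c_2\sigma_2(x)\,.
\ee

Let $e_j=t^{j(j+1)f}J_{K,2j+1}(t)$ be the invariant of $K[f]$ on the
$(2j+1)$-dimensional module. Then
\be
\label{masbaum}
C_1(D(K[f]))=\frac{t^2(e_1-1)}{1-t^2},\qquad
C_2(D(K[f]))=t^5\,\frac{1+t^2-(1+t+t^2)e_1+te_2}{(1-t^3)(1-t^4)}\,.
\ee
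For $K=U$ these are the Habiro--Masbaum formulas for twist
knots~\cite{Masbaum}. They hold for every $K$: by~\eqref{band}, the left-hand
sides are finite linear combinations of the $e_j$ with coefficients independent
of $K[f]$, and the twist knots determine those coefficients.

Now take $f=3k$, and let $t\to\zeta$. With $\delta=1-t^3$, Habiro's expansion
gives
$$
e_1=1+3c_1+9c_2+O(\delta),\qquad
e_2=1+\big(2\zeta(1-\zeta)c_1-6k\big)\delta+O(\delta^2)\,.
$$
Substituting in~\eqref{masbaum}, we find that passing from $K$ to $D(K[3k])$ is
the affine map
\be
\label{affine}
\begin{pmatrix}c_1\\c_2\end{pmatrix}\longmapsto
\begin{pmatrix}\zeta^2-1&3(\zeta^2-1)\\3\zeta&3\zeta\end{pmatrix}
\begin{pmatrix}c_1\\c_2\end{pmatrix}
+k\begin{pmatrix}0\\2(\zeta^2-1)\end{pmatrix}.
\ee
For instance, the trefoil $T_1$ has $(c_1,c_2)=(-\zeta^2,\zeta^2)$. Its
untwisted double has $c_1\neq0$, and so $\ADO_3\neq1$.

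The characteristic polynomial of the matrix in~\eqref{affine} is
$T^2-(\zeta-1)(2T-6)$. Its product with its complex conjugate is
$$
T^4+6T^3-6T^2-72T+108\,.
$$
Start from the unknot and apply~\eqref{affine} with $k=1,6,-6,-72,108$ in turn.
In units of $2(\zeta^2-1)$, the successive values of $(c_1,c_2)$ are
$$
(0,1),\quad (-6-3\zeta,\,6+3\zeta),\quad (18\zeta^2,-6),\quad
(-54\zeta^2,\,18\zeta^2),\quad (0,0)\,.
$$
The last knot is the one described in~\eqref{five}. It has genus one by
Lemma~\ref{lem.genus}, and $\ADO_3=1$ by~\eqref{ado3}. Its Alexander polynomial
is $1+324(x-2+x^{-1})$.

\end{document}
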